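\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem*{q}{Question}
\newtheorem*{kak}{Theorem K}
\newtheorem*{notat}{Notation}
\newtheorem*{Organisation}{Organisation}
\numberwithin{equation}{section}
\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title[Hardy's inequality for convex bodies]{Hardy's inequality for Paley--Wiener spaces of arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Omega\subset\mathbb R^n$ be a convex body and let $\omega_\Omega(\xi)=m(\Omega\cap(2\xi-\Omega))$. We prove that
$$\int_\Omega\frac{|\widehat f(\xi)|}{\omega_\Omega^d(\xi)}\,d\xi\le C(n,d)\,m(\Omega)^{1-d}\|f\|_{L^1},\qquad \supp\widehat f\subset\Omega,$$
for every $d<1$, in every dimension and with no assumption on the boundary. The range of $d$ is optimal. We also obtain the analogous $L^q$ inequalities and, for the ball, the critical ones. The main step is a weighted Littlewood--Paley inequality for functions with spectrum in an arbitrary convex body. We combine it with the recently established Kakeya maximal estimate.
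\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb R^n$, $n\geq2$, be a convex body, that is, a compact convex set with interior points. Its Paley--Wiener spaces are
$$\PW^q(\Omega)=\{f\in L^q(\mathbb R^n):\supp\widehat f\subset\Omega\},\qquad \PW(\Omega)=\PW^2(\Omega),$$
where $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. The Hilbert--Schmidt norm of a Hankel operator on $\PW(\frac12\Omega)$ is governed by the weight
$$\omega_\Omega(\xi)=m(\Omega\cap(2\xi-\Omega)),\qquad\xi\in\Omega .$$
For the half-line this weight is $2\xi$, and Hardy's inequality states that $\int_0^\infty|\widehat f(\xi)|\xi^{-1}d\xi\le\pi\|f\|_{L^1}$ on $H^1$. In connection with Nehari's theorem, K.~Bampouras \cite{B1} introduced, up to a dilation, the adjusted Hardy inequality
\begin{equation}\label{hardy}
\int_\Omega\frac{|\widehat f(\xi)|}{\omega_\Omega^d(\xi)}\,d\xi\le C\|f\|_{L^1},\qquad f\in\PW^1(\Omega),
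\end{equation}
and raised the following problem.

\begin{q}
For which $\Omega$ and $d$ is \eqref{hardy} true?
\end{q}

He showed that \eqref{hardy} always fails for $d>1$, that it holds for polytopes when $d\le1$, and that it holds for all convex bodies when $d<\frac2{n+1}$. His later proof of Helson's inequality \cite{B2} extends the last range, by Cauchy--Schwarz, to $d<\frac12+\frac1{n+1}$. Bampouras and K.-M.~Perfekt \cite{BP} proved that \eqref{hardy} fails for the ball when $d=1$. They also proved that its validity for the ball and all $d<1$ would force Kakeya sets in $\mathbb R^n$ to have full Minkowski dimension, and they left this validity open. We prove the whole range $d<1$ for every convex body.

\begin{theo}\label{main}
Let $\Omega\subset\mathbb R^n$ be a convex body and let $d<1$. Then \eqref{hardy} holds with $C=C(n,d)\,m(\Omega)^{1-d}$.
\end{theo}

By the Hahn--Banach theorem this is a statement of Nehari type: a Hankel operator on $\PW(\frac12\Omega)$ with kernel $\widehat\phi(\xi+\eta)$ has a bounded symbol whenever $|\widehat\phi|\le\omega_\Omega^{-d}$ for some $d<1$.

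Theorem \ref{main} is the case $p=q=1$ of a result on the larger family
\begin{equation}\label{pqd}
\int_\Omega\frac{|\widehat f(\xi)|^p}{\omega_\Omega^d(\xi)}\,d\xi\le C\|f\|_{L^q}^p,\qquad f\in\PW^q(\Omega),
\end{equation}
of \cite{BP}. Here $p<\infty$, and the conditions $p\le q'$ and $d\le d_c:=1-p/q'$ are necessary for every $\Omega$ \cite[Theorem 1.1]{BP}.

\begin{theo}\label{general}
Let $\Omega\subset\mathbb R^n$ be a convex body, $1\le q<2$, $q\le p\le q'$ and $d<d_c$. Then \eqref{pqd} holds with $C=C(n,p,q,d)\,m(\Omega)^{d_c-d}$.
\end{theo}

For the ball, \cite{BP} settles the case $p\ge2$ and disproves \eqref{pqd} when $p=q$ and $d=d_c$. It also derives the case $p=q\ge\frac{2n}{n+1}$, $d<d_c$ from the restriction conjecture. We complete the classification for $p\geq q$.

\begin{theo}\label{ball}
Let $\Omega\subset\mathbb R^n$ be a ball, $1\le q<2$ and $q\le p\le q'$. Then \eqref{pqd} holds if and only if either $d<d_c$, or $d=d_c$ and $p>q$. In particular, $\int_\Omega|\widehat f|^p\omega_\Omega^{-1}\le C\|f\|_{L^1}^p$ holds on $\PW^1(\Omega)$ exactly when $p>1$.
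\end{theo}

We do not decide what happens at $d=d_c$ for a general convex body.

Since Theorem \ref{main} implies a form of the Kakeya conjecture, some input of that strength is unavoidable. We use the following one. Let $g^*_\delta(\theta)$ be the supremum of the averages of $|g|$ over the tubes of length $1$ and radius $\delta$ parallel to $\theta$.

\begin{kak}
For every $\epsilon>0$ and $0<\delta\leq1$, $\|g_\delta^*\|_{L^n(S^{n-1})}\le C(n,\epsilon)\delta^{-\epsilon}\|g\|_{L^n(\mathbb R^n)}$.
\end{kak}

For $n=2$ this is due to C\'ordoba \cite{Co}. For $n=3$ it is proved in \cite{O3}, after the work of Wang and Zahl \cite{WZ}. For general $n$ it follows, by the known implications recorded in \cite{Tao}, from the proof of the local smoothing conjecture in \cite{Ols}; see the account in \cite{Ku}, and Temur's square function estimates \cite{Te}. For $n\geq3$ these sources are recent preprints, and we take Theorem K from them as given. It enters only in Lemma \ref{planks}.

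The main work is Theorem \ref{LP}, which does not depend on Theorem K. It is an $L^2$ inequality with weight $v^{-a}$, where $a$ may be arbitrarily large, and this freedom is what allows us to reach $L^1$. Its proof adapts the broad--narrow method of Bourgain and Guth \cite{BG}, as used for decoupling in \cite{Bo,BD}. We apply transversality not to the pieces of $f$, but to the extremal functions of a weighted problem, in the spirit of Helson and Lowdenslager \cite{HL}. Lemma \ref{LW} follows Guth's proof \cite{Gu} of the multilinear Kakeya inequality of \cite{BCT}. The last iteration in Section \ref{sec3} resembles the proof of refined decoupling in \cite{GIOW}, and the clustering in Section \ref{sec5} is modelled on Tao's $\epsilon$-removal \cite{Tao}.

\begin{Organisation}
Section \ref{sec2} collects definitions and auxiliary lemmas. Section \ref{sec3} contains the weighted inequality. Theorems \ref{main} and \ref{general} are proved in Section \ref{sec4}, and Theorem \ref{ball} in Section \ref{sec5}.
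\end{Organisation}

\begin{notat}
We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. Constants $C,c>0$ may depend on the dimension and on fixed numerical parameters. They never depend on the convex sets, the functions, or the large parameters $K,L,N,R,V$.
\end{notat}

\section{Definitions and auxiliary lemmas}\label{sec2}
In this section and the next we allow $n=1$. A \emph{plank} is an origin-symmetric convex body $T$. We denote its norm by $\|\cdot\|_T$ and its polar by $T^\circ$. By John's theorem every plank is comparable to an ellipsoid, so $m(T)m(T^\circ)\approx1$. For $A>n$ and $v\ge0$ we put
$$\Lambda_T^A(x)=m(T)^{-1}(1+\|x\|_T)^{-A},\qquad v_T^A=v\ast\Lambda_T^A .$$
A function $w\geq0$ is \emph{$T$-regular of order $A$} if $w(x+z)\le(1+\|z\|_T)^Aw(x)$ for all $x,z$. An operator is \emph{adapted to $T$} if it is convolution with a kernel of modulus $\lesssim_A\Lambda_T^A$ for every $A$. For fixed $0<t<t'$ and any $\xi$, mollification gives such an operator whose multiplier equals $1$ on $\xi+tT^\circ$ and is supported in $\xi+t'T^\circ$.

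\begin{lm}\label{avg}
Let $T\subset CT'$ be planks.
\begin{enumerate}
\item The function $v_T^A$ is $T$-regular of order $A$, and $v_T^A\lesssim\frac{m(T')}{m(T)}v_{T'}^A$. If $w$ is $T'$-regular of order $A$, then $w_T^{A+n+1}\lesssim w$. In particular $(v_T^{A+n+1})_{T'}^A\lesssim v_{T'}^A$.
\item Operators adapted to $T$ are bounded on $L^2(w)$ whenever $w$ is a product of real powers of positive $T$-regular functions.
\item If $a>0$ and $f\in L^2$ has spectrum in a translate of $CT^\circ$, then
$$\int|f|^2(v_T^A)^{-a}\lesssim\int|f|^2v^{-a}.$$
\end{enumerate}
\end{lm}
\begin{proof}
Parts (1) and (2) follow from $1+\|x+z\|_T\le(1+\|x\|_T)(1+\|z\|_T)$ and Minkowski's inequality. For (3), let $r=2/(a+1)$. Nikolskii's inequality, applied to $f$ times a translated band-limited Schwartz function, gives $|f|^r\lesssim|f|^r\ast\Lambda_T^A$. By H\"older's inequality, $|f|^2\lesssim(v_T^A)^a\,\big((|f|^2v^{-a})\ast\Lambda_T^A\big)$. Divide and integrate.
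\end{proof}

For $\xi$ in the interior of $\Omega$ we consider the centred Macbeath region and the set of approximate normals,
$$M_\Omega(\xi)=(\Omega-\xi)\cap(\xi-\Omega),\qquad N_\Omega(\xi)=\{y:y\cdot(\eta-\xi)\le1\text{ for all }\eta\in\Omega\}.$$
Thus $\omega_\Omega(\xi)=m(M_\Omega(\xi))$. The next two lemmas are standard; compare \cite{ELR} and \cite[Section 2]{BP}.

\begin{lm}\label{mac}
\begin{enumerate}
\item If $\eta\in\xi+tM_\Omega(\xi)$ and $0<t<1$, then
$$(1-t)M_\Omega(\xi)\subset M_\Omega(\eta)\subset(1+t)M_\Omega(\xi),\qquad(1-t)N_\Omega(\eta)\subset N_\Omega(\xi).$$
\item $N_\Omega(\xi)$ is contained in $M_\Omega(\xi)^\circ$ and contains a translate of $\frac1{2n}M_\Omega(\xi)^\circ$.
\end{enumerate}
\end{lm}
\begin{proof}
Write $\eta=\xi+tk$ with $\xi\pm k\in\Omega$. Then $\eta=(1-t)\xi+t(\xi+k)$ and $(1+t)\xi=\eta+t(\xi-k)$. Hence $(1-t)(\Omega-\xi)\subset\Omega-\eta\subset(1+t)(\Omega-\xi)$, which gives (1). For (2), note that $M_\Omega(\xi)^\circ=\conv(\pm N_\Omega(\xi))$. John's theorem gives a centred ellipsoid $E$ with $y+E\subset N_\Omega(\xi)\subset y+nE$. Since $0\in N_\Omega(\xi)$, it follows that $M_\Omega(\xi)^\circ\subset2nE$.
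\end{proof}

A \emph{system} in $\Omega$, with constant $C\geq1$, is a finite family of regions $\Delta_j=\xi_j+M_j$, where the $M_j$ are planks, the sets $\xi_j+C^{-1}M_j$ are disjoint, and
$$(1+C^{-1})M_j\subset M_\Omega(\xi_j)\subset CM_j .$$
We write $T_j=M_j^\circ$. By $P_j$ we denote any operators, uniformly adapted to $T_j$, whose multipliers are supported in $\Delta_j$. By Lemma \ref{mac}(1), $M_j$ is comparable to $M_\Omega(\eta)$ for every $\eta\in\Delta_j$. Consequently $\omega_\Omega\approx m(M_j)$ on $\Delta_j$, and the regions have bounded overlap. We say that the system has \emph{base} $B$, a plank, and \emph{size} $R\ge1$ if
$$\Omega-\Omega\subset CB^\circ,\qquad m(T_j)\le CR\,m(B)\quad\text{for all }j.$$
In that case $cB\subset T_j\subset C'RB$, and there are $\lesssim R$ regions.

\begin{lm}\label{cover}
Let $\Delta_j=\xi_j+M_j$ be finitely many regions with $(1+C^{-1})M_j\subset M_\Omega(\xi_j)$. There are a system $\{\Delta_\alpha\}$ in $\Omega$, with centres among the $\xi_j$, operators $P_\alpha$, and an assignment $j\to\alpha$, such that the multiplier of $P_\alpha$ equals $1$ on $\Delta_j$ whenever $j\to\alpha$. The constants depend only on $C$ and $n$.
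\end{lm}
\begin{proof}
Let $t=(1+C^{-1})^{-1}$. Choose a maximal set of centres $\xi_\alpha$ for which the sets $\xi_\alpha+\delta M_\Omega(\xi_\alpha)$ are disjoint. Each $\xi_j+\delta M_\Omega(\xi_j)$ meets one of them. By Lemma \ref{mac}(1),
$$\Delta_j\subset\xi_\alpha+t'M_\Omega(\xi_\alpha),\qquad t'=\delta+(\delta+t)\tfrac{1+\delta}{1-\delta}.$$
For small $\delta$ we have $t'<1$, and we take $M_\alpha=\frac{1+t'}2M_\Omega(\xi_\alpha)$.
\end{proof}

Note that $j\to\alpha$ implies $M_j\subset M_\alpha$, $T_\alpha\subset T_j$ and $\xi_j+2M_j\subset\xi_\alpha+2M_\alpha$.

The last lemma of this section says that densities which are nearly invariant in $n$ independent directions cannot all concentrate on the same sparse set.

\begin{lm}\label{LW}
For every $\epsilon>0$ there is $\kappa\in(0,1)$ with the following property. Let $L\ge1$ and let $\rho_1,\dots,\rho_n\ge0$ be integrable, with
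$$\supp\widehat\rho_i\subset\{k:|k_i|\le\kappa|k|+1/L\}.$$
If $Z$ has density at most $\eta$ in every cube of side $L$, and $B$ is the unit ball, then
$$\int_Z\min_i\,(\rho_i)_B^{n+1}\lesssim L^\epsilon\eta^{1/2n}\sum_i\|\rho_i\|_{L^1}.$$
\end{lm}
\begin{proof}
Take $1/\kappa$ to be an integer. Let $p_r\approx\Lambda_{rB}^{n+1}$ be the Poisson kernel and put $\rho_i^r=\rho_i\ast p_r$. Let $\Phi\ge0$ be a Schwartz function of integral $1$ with spectrum in $B$, and let $\Phi_r=r^{-n}\Phi(\cdot/r)$.

Suppose that $r/\kappa\le L$. The function $\rho_i^r\ast\Phi_r\approx\rho_i^r$ has spectrum in $\{|k|\le1/r,\ |k_i|\le2\kappa/r\}$. Therefore $\rho_i^r\lesssim H_i:=(\rho_i^r)_T^{2n+2}$, where $T$ is the box of length $r/\kappa$ in direction $i$ and width $r$ in the other directions. On a cube $Q$ of side $r/\kappa$, $H_i$ is comparable to a function independent of $x_i$. By Lemma \ref{avg}(1), its average over $Q$ is $\lesssim\inf_Q\rho_i^{r/\kappa}$. Let $s=\frac2{2n-1}$, so that $(n-1)s\leq 1$. The Loomis--Whitney and Jensen inequalities give
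$$\frac1{m(Q)}\int_Q\prod_i(\rho_i^r)^s\le C_n\inf_Q\prod_i(\rho_i^{r/\kappa})^s,$$
with $C_n$ independent of $\kappa$.

Iterate from $r=1$ up to the power $r_*$ of $1/\kappa$ in $(\kappa L,L]$. If $\kappa$ is small, the accumulated constant is at most $L^\epsilon$. Since $ns$ and $2n$ are conjugate exponents, for every cube $Q$ of side $r_*$ we get
$$\int_{Z\cap Q}\min_i\rho_i^1\lesssim L^\epsilon(\kappa^{-n}\eta)^{1/2n}\int_Q\sum_i\rho_i^{r_*}.$$
It remains to sum over a tiling.
\end{proof}

\section{A weighted Littlewood--Paley inequality}\label{sec3}
\begin{theo}\label{LP}
Let $a,\epsilon>0$ and $A>n$. For every system of size $R$ in a convex body $\Omega$, every $f\in\PW(\Omega)$ and every $v\ge0$,
\begin{equation}\label{primal}
\sum_j\int|P_jf|^2(v_{T_j}^A)^{-a}\lesssim R^\epsilon\int|f|^2v^{-a}.
\end{equation}
\end{theo}

Here $0/0=0$. By truncation and monotone limits it is enough to treat weights $v$ that are bounded above and away from zero. For such weights we will prove the dual inequality
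\begin{equation}\label{dual}
\Big|\sum_j\langle f,\phi_j\rangle\Big|^2\lesssim R^\epsilon\int|f|^2v^{-a}\ \sum_j\int|\phi_j|^2W_j^a,\qquad\phi_j\in\PW(\Delta_j),
\end{equation}
with $W_j=v_{T_j}^A$. For any $T_j$-regular weights $W_j$, \eqref{dual} implies the corresponding version of \eqref{primal}: take $\phi_j=P_j^*(W_j^{-a}P_jf)$ and use Lemma \ref{avg}(2).

By Cauchy--Schwarz and Lemma \ref{avg}(3),
$$|\langle f,\phi_j\rangle|^2\lesssim\int|f|^2v^{-a}\int|\phi_j|^2(v_B^A)^a .$$
Since $v_B^A\lesssim Rv_{T_j}^A$, inequality \eqref{dual} holds with $\epsilon=a+1$. We call this the \emph{trivial bound}.

Fix $a$, and let $\gamma$ be the infimum of those $\epsilon>0$ for which \eqref{dual} holds for every order $A$ and every system constant. We assume that $\gamma>0$ and, if $n\geq2$, that Theorem \ref{LP} holds in dimension $n-1$. We will reach a contradiction.

\subsection*{Coarse systems}
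Consider a system of size $R\lesssim K^\ell$, where $\ell$ is a fixed integer. We may always suppose that $K$ is large, since otherwise the trivial bound suffices. After a linear change of variables, and a change of the system constant, the base $B$ is the Euclidean unit ball.

Let $L_j=\max_{z\in T_j}|z|\lesssim R$. We call $j$ \emph{shallow} if $L_j\le K$. The shallow indices form a system of size $K^n$.

Let $j$ be any other index. By Lemma \ref{mac}(2), $N_\Omega(\xi_j)$ contains a set $y+c_0T_j$. Take $z\in T_j$ with $|z|=L_j$, and let $y_j$ be the longer of $y\pm\frac{c_0}2z$. Then
$$Y_j:=y_j+\tfrac{c_0}{20}T_j\subset N_\Omega(\xi_j)\subset T_j,\qquad|y_j|\approx L_j,$$
and $Y_j$ lies within distance $|y_j|/10$ of $y_j$. We split these indices into $O(\log K)$ classes so that, within a class, $L/2<L_j\le L$ and, after a rotation, all $Y_j$ lie in the cone $|(y_1,\dots,y_{n-1})|\le y_n$.

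Apply Lemma \ref{cover} to one class in the larger body $\widetilde\Omega=\Omega+K^{-1}B$. We obtain a system $\{\Delta_\alpha\}$ in $\widetilde\Omega$ with $cB\subset T_\alpha\subset CKB$. Put
$$\Theta_\alpha=\conv\{y/y_n:y\in Y_j,\ j\to\alpha\}.$$
For $y\in Y_j$ we have $(y/y_n)\cdot(\eta-\xi_j)\lesssim1/K$ on $\widetilde\Omega$. Hence, by Lemma \ref{mac},
\begin{equation}\label{normals}
cK\Theta_\alpha\subset N_{\widetilde\Omega}(\xi_\alpha)\subset T_\alpha .
\end{equation}
In particular $K\lesssim m(T_\alpha)\lesssim K^n$. Splitting once more, we arrive at $O(\log^2K)$ classes, in each of which $m(T_\alpha)\approx V$ for a single number $V$. We fix one class and call its family $\{\Delta_\alpha\}$ the \emph{coarse system}. It has base $B$ and size $V$. For each $\alpha$, the regions with $j\to\alpha$ form a system in $\Omega\cap(\xi_\alpha+3M_\alpha)$ with base $T_\alpha$ and size $\approx R/V\lesssim K^{\ell-1}$.

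Set
$$\sigma=K^{-\gamma/(1+\gamma)},\qquad\gamma'=\gamma-\frac{\gamma^2}{2n(1+\gamma)}\in(0,\gamma).$$
We call $\alpha$ \emph{wide} if $\Theta_\alpha$ meets a hyperplane $y_i=l\sigma y_n$ with $i<n$ and $l\in\mathbb Z$. Otherwise we call $\alpha$ \emph{thin}. In that case $\Theta_\alpha$ has diameter at most $\sqrt n\sigma$, and we fix $\theta_\alpha\in\Theta_\alpha$. Let $\kappa$ be given by Lemma \ref{LW} for $\epsilon=1/\ell$. Thin indices $\alpha_1,\dots,\alpha_n$ are \emph{transversal} if
\begin{equation}\label{trans}
2\sqrt n\,\sigma|k|\le\kappa\,\big|(\theta_{\alpha_1}\cdot k,\dots,\theta_{\alpha_n}\cdot k)\big|\qquad\text{for all }k\in\mathbb R^n.
\end{equation}

In the absence of transversality we can improve on the exponent $\gamma$.

\begin{lm}\label{narrow}
Let $\mathcal A$ be either the set of wide indices, or a set of thin indices containing no transversal $n$-tuple. Then, for every $A>n$, $v\geq0$ and $f\in\PW(\Omega)$,
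$$\sum_{\alpha\in\mathcal A}\int|P_\alpha f|^2(v_{T_\alpha}^A)^{-a}\lesssim V^{\gamma'}\int|f|^2v^{-a}.$$
\end{lm}
\begin{proof}
If $n=1$, then $\mathcal A$ is empty, so let $n\ge2$. First consider any set $\mathcal A$ for which there are a unit vector $k$ and a number $D\gtrsim1$ such that each $N_{\widetilde\Omega}(\xi_\alpha)$, $\alpha\in\mathcal A$, contains a vector $y\perp k$ with $|y|\gtrsim D$. We claim that the inequality then holds with $K^\epsilon(V/D)^\gamma$ in place of $V^{\gamma'}$, for every $\epsilon>0$.

Let $\pi$ be the projection onto $k^\perp$. Apply Lemma \ref{cover} to the regions $\pi\Delta_\alpha$ in $\pi\widetilde\Omega$. This gives a system $\{\Delta_\beta\}$ with base $B\cap k^\perp$ and size $K^{n-1}$. The vector $y$ belongs to $N_{\pi\widetilde\Omega}(\pi\xi_\alpha)$. By Lemma \ref{mac}, $cy\in T_\beta$ when $\alpha\to\beta$, so the $(n-1)$-dimensional volume of $T_\beta$ is $\gtrsim D$. The restriction of $f$ to almost every translate of $k^\perp$ lies in $\PW(\pi\widetilde\Omega)$. By Theorem \ref{LP} in dimension $n-1$ and Fubini's theorem,
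$$\sum_\beta\int|P_\beta f|^2v_\beta^{-a}\lesssim K^{\epsilon/2}\int|f|^2v^{-a},\qquad v_\beta=v\ast\Lambda_{T_\beta}^{A+n},$$
where $P_\beta$ and the convolution act along $k^\perp$.

The regions with $\alpha\to\beta$ form a system in $\widetilde\Omega\cap\pi^{-1}(\xi_\beta+3M_\beta)$, and this body contains the spectrum of $P_\beta f$. The system has base $(M_\beta+[-k,k])^\circ$, hence size $\lesssim V/D$. Since $P_\alpha f=P_\alpha P_\beta f$, the definition of $\gamma$ yields
$$\sum_{\alpha\to\beta}\int|P_\alpha f|^2\big((v_\beta)_{T_\alpha}^A\big)^{-a}\lesssim K^{\epsilon/2}(V/D)^\gamma\int|P_\beta f|^2v_\beta^{-a}.$$
Finally, $\pi M_\alpha\subset M_\beta$ gives $T_\beta\subset T_\alpha$, so $(v_\beta)_{T_\alpha}^A\lesssim v_{T_\alpha}^A$. This proves the claim.

By \eqref{normals}, the wide indices split into $O(1/\sigma)$ sets to which the claim applies with $D=K$.

Now let $\mathcal A$ be a set of thin indices with no transversal tuple. There is a unit vector $k$ with $|\theta_\alpha\cdot k|\lesssim\sigma$ for all $\alpha\in\mathcal A$. This is clear if the $\theta_\alpha$ do not span $\mathbb R^n$. If they do, choose $n$ of them with largest absolute determinant and a unit vector $k$ violating \eqref{trans} for this tuple. By Cramer's rule every $\theta_\alpha$ is a combination of the chosen ones with coefficients in $[-1,1]$, so this $k$ works. The vector $y=\theta_\alpha-(\theta_\alpha\cdot k)k$ has length $\approx1$. By \eqref{normals} it satisfies $y\cdot(\eta-\xi_\alpha)\lesssim K^{-1}+\sigma\lesssim\sigma$ on $\widetilde\Omega$. Thus the claim applies with $D=1/\sigma$.

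Since $\sigma^{-1}K^{-\gamma}=\sigma^\gamma=K^{-\gamma^2/(1+\gamma)}$ and $V\lesssim K^n$, both cases give a constant $\lesssim V^{\gamma'}$ when $\epsilon$ is small.
\end{proof}

We next obtain the exponent $\gamma'$ for a whole system, at the price of averaging over larger planks. The weight is split into a slowly varying part $\lambda$ and an arbitrary part $u$, so that the large factor $K^b$ below is paid only once.

\begin{lm}\label{two}
There is $b=b(n,a)$ such that the following holds for every integer $\ell\geq0$ and every $A>n$. For each system of size $R\lesssim K^\ell$ there are kernels $\nu_j$, each a sum of at most $\ell+1$ functions $\Lambda_T^A$ with $T_j\subset T\subset CK^2RT_j$, such that
$$\Big|\sum_j\langle f,\phi_j\rangle\Big|^2\lesssim D_\ell R^{\gamma'}\int|f|^2(\lambda+u)^{-a}\ \sum_j\int|\phi_j|^2(\lambda+K^bu\ast\nu_j)^a,$$
where $D_\ell=K^{n(a+1)}\log^{2\ell}K$. Here $f\in\PW(\Omega)$, $\phi_j\in\PW(\Delta_j)$, $u\ge0$ is bounded, and $\lambda$ is bounded above and away from zero and is $K^2T_j$-regular of order $A$ for every $j$.
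\end{lm}
\begin{proof}
We use induction on $\ell$. The argument for the trivial bound covers $\ell=0$ and the shallow indices, with $\nu_j=\Lambda_{T_j}^A$. At the cost of a factor $\log^2K$, it remains to treat one class and its coarse system. Let $A_1=A+n+1$ and $A_2=A_1+n+1$, and put
$$v=\lambda+u_B^{A_2},\qquad\lambda'=\lambda+K^bu_{K^2LB}^A,\qquad w_\alpha=(\lambda'+u_{T_\alpha}^{A_1})^a,\qquad\phi_\alpha=\sum_{j\to\alpha}\phi_j .$$
By Lemma \ref{avg}, $\int|f|^2v^{-a}\lesssim\int|f|^2(\lambda+u)^{-a}$. Since $T_j\subset LB$, the function $\lambda'$ is again $K^2T_j$-regular.

\medskip\noindent\textbf{Step 1. Extremal functions.}
Let $\Gamma_\alpha=\{k:\theta_\alpha\cdot k\le-2\sqrt n\sigma|k|\}$ if $\alpha$ is thin, and $\Gamma_\alpha=\{0\}$ if $\alpha$ is wide. In the thin case,
\begin{equation}\label{cone}
y\cdot k\le\tfrac12y_n\,\theta_\alpha\cdot k\le0,\qquad k\in\Gamma_\alpha,\ y\in Y_j,\ j\to\alpha .
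\end{equation}
Put $\Omega_\alpha=\Omega+\Gamma_\alpha$. In both cases $Y_j\subset N_{\Omega_\alpha}(\xi_j)$, and therefore $M_{\Omega_\alpha}(\xi_j)\subset CM_j$. So the regions with $j\to\alpha$ still form a system in $\Omega_\alpha\cap(\xi_\alpha+3M_\alpha)$, with base $T_\alpha$ and size $\approx R/V$.

Equip $\PW(\Omega_\alpha)$ with the norm of $L^2(1/w_\alpha)$. Let $h_\alpha$ be the element that represents $g\mapsto\langle g,\phi_\alpha\rangle$, and define a density $\rho_\alpha$, by
\begin{equation}\label{riesz}
\langle g,\phi_\alpha\rangle=\int g\,\overline{h_\alpha}\,w_\alpha^{-1}\quad(g\in\PW(\Omega_\alpha)),\qquad\rho_\alpha=|h_\alpha|^2w_\alpha^{-1}.
\end{equation}
The squared norm of this functional is $\int\rho_\alpha$. To estimate it, cut $\widehat g$ off smoothly to $\xi_\alpha+3M_\alpha$, leaving it unchanged on $\Delta_\alpha$. This operation is bounded by Lemma \ref{avg}(2). Then apply the induction hypothesis with $\lambda'$ and $u_{T_\alpha}^{A_1}$ in place of $\lambda$ and $u$, and call its kernels $\nu_j'$. Since $u_{T_\alpha}^{A_1}\ast\nu_j'\lesssim u\ast\nu_j'$, we obtain
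\begin{equation}\label{mass}
\int\rho_\alpha\lesssim D_{\ell-1}(R/V)^{\gamma'}\sum_{j\to\alpha}\int|\phi_j|^2(\lambda+K^bu\ast\nu_j)^a,\qquad\nu_j=\nu_j'+\Lambda_{K^2LB}^A .
\end{equation}
These kernels have the required form.

For thin $\alpha$ we also have
\begin{equation}\label{spec}
\supp\widehat\rho_\alpha\subset\{k:|\theta_\alpha\cdot k|\le2\sqrt n\sigma|k|+C/L\}.
\end{equation}
Indeed, suppose that $\theta_\alpha\cdot k<-2\sqrt n\sigma|k|-C/L$. Then $k\in\Gamma_\alpha$, so $g=e^{2\pi ik\cdot x}h_\alpha$ lies in $\PW(\Omega_\alpha)$. If $C$ is large, \eqref{cone} gives $y_j\cdot k<-2$ for all $j\to\alpha$. Hence $y_j\cdot(\eta-\xi_j)<-1$ on the spectrum of $g$, whereas $y_j\cdot(\eta-\xi_j)\ge-1$ on $\Delta_j$. By \eqref{riesz}, $\widehat\rho_\alpha(-k)=\langle g,\phi_\alpha\rangle=0$. As $\rho_\alpha$ is real, \eqref{spec} follows.

\medskip\noindent\textbf{Step 2. Local estimates.}
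Tile $\mathbb R^n$ by cubes $Q$ of side $K^2$ and centre $x_Q$. Let $g_Q(x)=(1+|x-x_Q|/K^2)^{-n-1}$ and
$$e_\alpha(Q)=\int_Q|P_\alpha f|^2w_\alpha^{-1},\qquad\rho_\alpha(Q)=\int_Q\rho_\alpha,\qquad E(Q)=\int|f|^2v^{-a}g_Q .$$
Then $\sum_QE(Q)\lesssim\int|f|^2v^{-a}$. Since $\langle f,\phi_\alpha\rangle=\langle P_\alpha f,\phi_\alpha\rangle$, formula \eqref{riesz} gives
\begin{equation}\label{split}
\Big|\sum_\alpha\langle f,\phi_\alpha\rangle\Big|\le\sum_Q\sum_\alpha e_\alpha(Q)^{1/2}\rho_\alpha(Q)^{1/2}.
\end{equation}
Put $U=u_{K^2B}^{A_2}$, and call $Q$ \emph{flat} if $K^{2n}U(x_Q)\le\lambda'(x_Q)$. We claim that
\begin{align}
e_\alpha(Q)&\lesssim K^{na}E(Q)&&\text{for all $\alpha$ and $Q$},\label{e1}\\
\sum_{\alpha\in\mathcal A}e_\alpha(Q)&\lesssim V^{\gamma'}E(Q)&&\text{for all $Q$ and all $\mathcal A$ as in Lemma \ref{narrow}},\label{e2}\\
\sum_\alpha e_\alpha(Q)&\lesssim E(Q)&&\text{for flat $Q$}.\label{e3}
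\end{align}

Estimate \eqref{e1} holds because $P_\alpha$ is bounded on $L^2(g_Q/w_\alpha)$ and $v^a\lesssim K^{na}w_\alpha$.

For \eqref{e2}, apply Lemma \ref{narrow} to the weight $vg_Q^{-1/a}$ with order $A_1+(n+1)/a$. If $x\in Q$, then $g_Q(x-z)^{-1}\lesssim(1+\|z\|_{T_\alpha})^{n+1}$. So on $Q$ the averaged weight is $\lesssim v_{T_\alpha}^{A_1}\lesssim\lambda+u_{T_\alpha}^{A_1}\le w_\alpha^{1/a}$.

For \eqref{e3}, we first note that, for every $s>0$,
$$\sum_\alpha\int_Q|P_\alpha f|^2\lesssim\int|f|^2g_Q^s .$$
For the part of $f$ within distance $nK^2$ of $x_Q$, this follows from Plancherel's theorem and the bounded overlap of the $\Delta_\alpha$. For the remaining part it follows from the rapid decay of the $O(K^n)$ kernels outside $KB$. If $Q$ is flat, then $v\le\lambda+K^{2n}U\lesssim\lambda'(x_Q)g_Q^{-A_2}$ everywhere, while $w_\alpha\gtrsim\lambda'(x_Q)^a$ on $Q$. Taking $s=aA_2+1$ gives \eqref{e3}.

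\medskip\noindent\textbf{Step 3. Transversality.}
Let $Z$ be the union of the cubes that are not flat. On the part of $Z$ inside a ball $x_0+K^2LB$ we have $U\gtrsim K^{b-2n}u_{K^2LB}^A(x_0)$. The average of $U$ over this ball is $\lesssim u_{K^2LB}^A(x_0)$. Hence $Z$ has density $\lesssim K^{2n-b}$ in every ball of radius $K^2L$.

Let $\tau(Q)$ be the maximum of $\min_i\rho_{\alpha_i}(Q)$ over all transversal tuples, or $0$ if there are none. For one such tuple, use $\theta_{\alpha_1},\dots,\theta_{\alpha_n}$ as a basis of $\mathbb R^n$. The dual coordinates of $k$ are $\theta_{\alpha_i}\cdot k$. By \eqref{trans} and \eqref{spec}, the densities $\rho_{\alpha_i}$ satisfy the hypothesis of Lemma \ref{LW} with $L/C$ in place of $L$. The change of variables and its inverse have norm $\lesssim K$. So, in the new variables, $Z$ has density $\lesssim K^{C(n)-b}$ in cubes of side $L/C$, and $\rho_{\alpha_i}(Q)\lesssim K^{C(n)}\int_Q(\rho_{\alpha_i})_B^{n+1}$. Since $L^{1/\ell}\lesssim K$ and there are $O(K^{n^2})$ tuples, Lemma \ref{LW} gives
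$$\sum_{Q\subset Z}\tau(Q)\lesssim K^{C(n)-b/2n}\sum_\alpha\int\rho_\alpha\le K^{-n(a+2)}\sum_\alpha\int\rho_\alpha ,$$
once $b$ is large enough in terms of $n$ and $a$.

We can now estimate \eqref{split}. By \eqref{e1}, the terms with $Q\subset Z$ and $\rho_\alpha(Q)\le\tau(Q)$ contribute at most a constant times
$$K^{n+na/2}\sum_{Q\subset Z}E(Q)^{1/2}\tau(Q)^{1/2}.$$
For $Q\subset Z$, the thin indices with $\rho_\alpha(Q)>\tau(Q)$ contain no transversal tuple, so \eqref{e2} applies to them. It also applies to the wide indices. For flat cubes we use \eqref{e3}. By Cauchy--Schwarz,
$$\Big|\sum_\alpha\langle f,\phi_\alpha\rangle\Big|^2\lesssim V^{\gamma'}\int|f|^2v^{-a}\ \sum_\alpha\int\rho_\alpha .$$
Together with \eqref{mass}, this closes the induction.
\end{proof}

A second iteration brings the averages back to the planks $T_j$.

\begin{proof}[Proof of Theorem \ref{LP}]
Fix $\gamma''\in(\gamma',\gamma)$. In Lemma \ref{two} take $u=v$, $\lambda=\inf v$ and $K=R^{1/\ell}$ with $\ell$ large. In primal form, we find that every system of size $R$ satisfies
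\begin{equation}\label{rough}
\sum_j\int|P_jf|^2(v\ast\nu_j)^{-a}\lesssim R^{\gamma''}\int|f|^2v^{-a},
\end{equation}
where $\nu_j$ is a sum of $O(1)$ kernels $\Lambda_T$ of any prescribed order, with $T_j\subset T\subset CR^2T_j$.

Fix $A$. We claim that, for every $\ell$ and every system of size $R\lesssim K^\ell$,
\begin{equation}\label{second}
\Big|\sum_j\langle f,\phi_j\rangle\Big|^2\lesssim K^{C(n,a)}(\log K)^{2\ell}R^{\gamma''}\int|f|^2v^{-a}\ \sum_j\int|\phi_j|^2\big(v_{K^{2n}T_j}^A\big)^a .
\end{equation}
The trivial bound covers $\ell=0$ and the shallow indices. For each remaining class, apply \eqref{rough}, with order $A+n+1$, to the coarse system:
$$\sum_\alpha\int|P_\alpha f|^2(v\ast\nu_\alpha)^{-a}\lesssim V^{\gamma''}\int|f|^2v^{-a}.$$
Then apply \eqref{second} for $\ell-1$ to the function $P_\alpha f$, the weight $v\ast\nu_\alpha$ and the system $\{j\to\alpha\}$, whose size is $\approx R/V$. The planks occurring in $\nu_\alpha$ lie in $CV^2T_\alpha\subset C'K^{2n}T_j$, so $(v\ast\nu_\alpha)_{K^{2n}T_j}^A\lesssim v_{K^{2n}T_j}^A$. Cauchy--Schwarz in $\alpha$ and over the classes proves \eqref{second}.

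Finally, $v_{K^{2n}T_j}^A\le K^{2nA}v_{T_j}^A$. Taking $K=R^{1/\ell}$ with $\ell$ large, we obtain \eqref{dual} for every $\epsilon>\gamma''$. This contradicts $\gamma''<\gamma$. Hence $\gamma=0$, and the theorem follows by induction on $n$.
\end{proof}

\section{Hardy's inequality}\label{sec4}
The planks of a system need not be tubes. They do, however, point in essentially different directions, and this lets us transfer Theorem K to them.

\begin{lm}\label{planks}
For every system of size $R$, every $v\ge0$ and every $\epsilon>0$,
$$\sum_jm(T_j)\,\|v_{T_j}^{n+1}\|_{L^\infty}^n\lesssim R^\epsilon\int v^n .$$
\end{lm}
\begin{proof}
Let the base $B$ be the unit ball. By Lemma \ref{mac}(2) there is a translate $Y_j$ of $cT_j$ with $Y_j+cT_j\subset N_\Omega(\xi_j)\subset T_j$.

The sets $Y_j$ have bounded overlap. To see this, let $y\in Y_i\cap Y_j$, $\eta\in\Delta_i$ and $z\in cT_j$. Then
$$z\cdot(\eta-\xi_j)\le1+y\cdot(\xi_j-\xi_i)+y\cdot(\xi_i-\eta)\le3 .$$
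Thus $\Delta_i\subset\xi_j+CM_j$, and likewise $\Delta_j\subset\xi_i+CM_i$. For fixed $j$, the disjoint sets $\xi_i+C^{-1}M_i$ therefore have volume $\approx m(M_j)$ and lie in $\xi_j+CM_j$. So there are $O(1)$ of them.

Let $\mathcal Kv(y)$ be the supremum of the averages of $v$ over translates of $[0,y]+B$. If $y\in T_j$, this tube is contained in $CT_j$. Averaging over its translates shows that $\|v_{T_j}^{n+1}\|_{L^\infty}\lesssim\mathcal Kv(y)$. Hence the sum in the lemma is
$$\lesssim\sum_j\int_{Y_j}(\mathcal Kv)^n\lesssim\int_{|y|\le CR}(\mathcal Kv)^n .$$
By Theorem K and scaling, $\int_{S^{n-1}}\mathcal Kv(L\theta)^nd\theta\lesssim L^{\epsilon-n}\int v^n$ for $L\ge1$. For $|y|\le1$ we have $\mathcal Kv(y)^n\lesssim\int v^n$. Integrating in polar coordinates finishes the proof.
\end{proof}

From now on let $1\le q<2$ and $a=n(2-q)/q$. Given sets $U_j\subset\mathbb R^n$, put $S_j=\sup_{U_j}v_{T_j}^{n+1}$. Since $aq/2=n(1-q/2)$, H\"older's inequality and Theorem \ref{LP} give
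\begin{equation}\label{holder}
\sum_jm(T_j)^{1-\frac q2}\|P_jf\|_{L^2(U_j)}^q\lesssim R^\epsilon\Big(\int|f|^2v^{-a}\Big)^{\frac q2}\Big(\sum_jm(T_j)S_j^n\Big)^{1-\frac q2}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Let $f\in\PW^q(\Omega)\subset\PW(\Omega)$ with $\|f\|_{L^q}=1$. For a system of size $R$, put
$$b_j=m(T_j)^{\frac1q-\frac12}\|P_jf\|_{L^2}.$$
Take $U_j=\mathbb R^n$ and $v=|f|^{q/n}$, so that $|f|^2v^{-a}=v^n=|f|^q$. Then \eqref{holder} and Lemma \ref{planks} yield $\sum_jb_j^q\lesssim R^\epsilon$ for every $\epsilon>0$.

Let $G=|\widehat f|\,\omega_\Omega^{1/q'}$ and $d\mu=\omega_\Omega^{-1}d\xi$, so that $|\widehat f|^p\omega_\Omega^{-d_c}d\xi=G^pd\mu$. Let $X$ be a compact subset of the interior of $\Omega$. Cover it by finitely many regions $\xi+\frac12M_\Omega(\xi)$, $\xi\in X$, and apply Lemma \ref{cover}. We obtain a system with centres in $X$ such that, at each point of $X$, the multiplier of some $P_j$ equals $1$. By H\"older's inequality on each region and Plancherel's theorem,
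\begin{equation}\label{sum}
\int_XG^pd\mu\lesssim\sum_jb_j^p,\qquad q\le p\le2 .
\end{equation}

For $X_R=\{m(\Omega)/2R\le\omega_\Omega\le m(\Omega)/R\}$, this system has base $(\Omega-\Omega)^\circ$ and size $R$. Hence $\int_{X_R}G^qd\mu\lesssim R^\epsilon$. The Hausdorff--Young inequality says that $\|G\|_{L^{q'}(\mu)}\le1$. By H\"older's inequality, $\int_{X_R}G^pd\mu\lesssim R^\epsilon$ for all $q\le p\le q'$. Therefore
$$\int_\Omega\frac{|\widehat f|^p}{\omega_\Omega^d}\lesssim\sum_{R=1,2,4,\dots}\Big(\frac{m(\Omega)}R\Big)^{d_c-d}R^\epsilon\lesssim m(\Omega)^{d_c-d},$$
provided that $\epsilon<d_c-d$.
\end{proof}

\section{The critical inequality for the ball}\label{sec5}
Let $\Omega$ be the unit ball. For $\xi=(1-\delta)\theta$ with $|\theta|=1$ and $0<\delta\leq1$, the plank $M_\Omega(\xi)$ is comparable to a box of side $\delta$ along $\theta$ and $\sqrt\delta$ in the other directions. Put
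$$\varrho(i,j)=\min\{t\ge1:T_i\subset tT_j,\ T_j\subset tT_i\}.$$
Split a system into $O(1)$ parts, in each of which the directions $\theta_j$ lie in a small spherical cap. Within one part, $\varrho(i,j)\le R$ implies $\delta_j\lesssim R\delta_i$ and $|\theta_j-\theta_i|\lesssim R^2\sqrt{\delta_i}$. Thus
\begin{equation}\label{close}
\varrho(i,j)\le R\quad\Longrightarrow\quad\xi_j+2M_j\subset\xi_i+C_0R^4M_i .
\end{equation}
This is the only property of the ball that we use. It allows us to replace the loss in the size of a system by a loss in the number of its regions.

\begin{lm}\label{count}
Let $f\in\PW^q(\Omega)$ with $\|f\|_{L^q}=1$. Consider a system of $N\geq2$ regions which satisfies \eqref{close}. Then $\min_jb_j^q\lesssim N^{2\epsilon-1}$ for every $\epsilon>0$.
\end{lm}
\begin{proof}
\textbf{Step 1. Localisation in space.} Tile $\mathbb R^n$ by translates $\tau$ of a parallelepiped comparable to $T_j$, and let $c_\tau=m(\tau)^{1/q}\sup_\tau|P_jf|$. Since $|P_jf|\lesssim|f|_{T_j}^{n+1}$, we have $\sum c_\tau^q\lesssim1$. Let $U_j$ be the union of the tiles with $c_\tau^{2-q}>N^{-2}$. There are $\lesssim N^{2q/(2-q)}$ of these. The other tiles contribute $\lesssim N^{-2}$ to $b_j^2$, so
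\begin{equation}\label{loc}
b_j^q\lesssim m(T_j)^{1-\frac q2}\|P_jf\|_{L^2(U_j)}^q+N^{-1}.
\end{equation}

\textbf{Step 2. Clusters.} Let $s>2$ be a constant, depending on $n$ and $q$, to be fixed below. Put $R_l=N^{s^l}$ and $J(i,R)=\{j:\varrho(i,j)\le R\}$. For each $i$ there is $0\leq l\le1/\epsilon$ with $\#J(i,R_{l+1})\le N^\epsilon\#J(i,R_l)$. Fix an $l$ which works for $\gtrsim N$ indices, and put $R=R_l\geq N$. Among these indices choose a maximal set $I$ with $\varrho(i,i')>R^s$ for $i\neq i'$. The clusters $J(i,R)$, $i\in I$, are disjoint, and together they contain $\gtrsim N^{1-\epsilon}$ indices. Since $R\le N^{s^{1/\epsilon}}$, it suffices to prove that
\begin{equation}\label{goal}
\sum_{i\in I}\sum_{j\in J(i,R)}b_j^q\lesssim R^{\epsilon'}\qquad\text{for every }\epsilon'>0 .
\end{equation}

\textbf{Step 3. One cluster.} For $i\in I$, let $M_i'=C_0R^4M_i$ and $T_i'=(M_i')^\circ$. Let $f_i$ be obtained from $f$ by an operator adapted to $T_i'$, with multiplier equal to $1$ on $\xi_i+M_i'$ and supported in $\xi_i+2M_i'$. Then $\|f_i\|_{L^q}\lesssim1$. By \eqref{close}, the cluster is a system in $\Omega\cap(\xi_i+2M_i')$ with base $T_i'$ and size $R^{5n}$, and $P_jf=P_jf_i$ for its indices. Put
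$$Z_i=\bigcup_{j\in J(i,R)}U_j+R^{3+1/a}T_i,\qquad v=|f_i|^{q/n}\big(\chi_{Z_i}+R^{1/a}\chi_{\mathbb R^n\setminus Z_i}\big).$$
Then $\int|f_i|^2v^{-a}\lesssim\int_{Z_i}|f_i|^q+R^{-1}$. The set $Z_i$ contains $U_j+R^{2+1/a}T_j$. So, by H\"older's inequality, the part of $v$ outside $Z_i$ contributes $\lesssim R^{-2}m(T_j)^{-1/n}$ to $S_j$. For the part inside $Z_i$ we use Lemma \ref{planks}. Now \eqref{holder} and \eqref{loc} show that the left side of \eqref{goal} is
$$\lesssim R^{\epsilon'}\Big(1+\sum_{i\in I}\int_{Z_i}|f_i|^q\Big).$$
It remains to bound the last sum by a constant. Note that $m(Z_i)\lesssim R^{C_1}m(T_i')$, with $C_1=C_1(n,q)$.

\textbf{Step 4. A pointwise bound.} Let $g=|f|^{q/2}$ and $\Lambda_i=\Lambda_{T_i'}^{n+1}$. We claim that
\begin{equation}\label{poisson}
|f_i|^{q/2}\lesssim g\ast\Lambda_i .
\end{equation}
By Lemma \ref{mac}(2) and scaling, $N_\Omega(\xi_i)$ contains a set $y_0+cT_i'$ with $y_0\in T_i'$. Let $F(z)=f(z)e^{-2\pi i\xi_i\cdot z}$, an entire function. For $y\in y_0+cT_i'$, the function $\zeta\mapsto F(x+\zeta y)e^{-2\pi i\zeta}$ is bounded and analytic in the lower half-plane. Therefore
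$$|F(x-iy)|^{q/2}\lesssim\int_{\mathbb R}\frac{g(x+ty)}{1+t^2}\,dt .$$
Average this over $x\in x_0+cT_i'$ and $y\in y_0+cT_i'$. For fixed $t$, the point $x+ty$ has density $\lesssim(1+|t|)^{-n}m(T_i')^{-1}$, supported in $x_0+C(1+|t|)T_i'$. Since $|F|^{q/2}$ is plurisubharmonic, we obtain $|F(x_0-iy_0)|^{q/2}\lesssim g\ast\Lambda_i(x_0)$. The shift by $-iy_0$ multiplies $\widehat f(\xi)$ by $e^{2\pi y_0\cdot(\xi-\xi_i)}$. Hence, up to a modulation, $f_i$ is obtained from $F(\cdot-iy_0)$ by an operator adapted to $T_i'$. As $g\ast\Lambda_i$ is $T_i'$-regular, \eqref{poisson} follows.

\textbf{Step 5. Almost orthogonality.} Define operators on $L^2$ by $G_ih=\chi_{Z_i}(h\ast\Lambda_i)$. They are uniformly bounded. A dyadic decomposition of the kernels gives
$$\|\Lambda_i\ast\Lambda_{i'}\|_{L^\infty}\lesssim\frac{m(T_i'\cap T_{i'}')}{m(T_i')\,m(T_{i'}')}.$$
If $i\ne i'$, then after interchanging the two indices if necessary, $T_i'\not\subset R^sT_{i'}'$. So $T_i'$ contains $\gtrsim R^s$ disjoint translates of $\frac12(T_i'\cap T_{i'}')$, whence
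$$m(T_i'\cap T_{i'}')^2\lesssim R^{-s}m(T_i')\,m(T_{i'}').$$
The Hilbert--Schmidt norm of $G_iG_{i'}^*$ is therefore $\lesssim R^{C_1-s/2}$. This is at most $1/N$ if we take $s=2C_1+2$. By Schur's test and \eqref{poisson},
$$\sum_{i\in I}\int_{Z_i}|f_i|^q\lesssim\sum_{i\in I}\|G_ig\|_{L^2}^2\lesssim\|g\|_{L^2}^2=1 .$$
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
The necessity is \cite[Theorems 1.1 and 1.4]{BP}, and the case $d<d_c$ is Theorem \ref{general}. Let $d=d_c$, $p>q$ and $\|f\|_{L^q}=1$. By Lemma \ref{count}, the $N$-th largest of the numbers $b_j$ in any system is $\lesssim N^{(2\epsilon-1)/q}$. For small $\epsilon$ this gives $\sum_jb_j^p\lesssim1$. If $p\le2$, we apply \eqref{sum} and let $X$ exhaust the interior of $\Omega$, obtaining $\int_\Omega G^pd\mu\lesssim1$. The case $2<p\le q'$ follows from the case $p=2$, the bound $\|G\|_{L^{q'}(\mu)}\le1$ and H\"older's inequality.
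\end{proof}

\begin{thebibliography}{99}
\bibitem{B1} K. Bampouras, \emph{Nehari's theorem and Hardy's inequality for Paley--Wiener spaces}, arXiv:2504.05986.
\bibitem{B2} K. Bampouras, \emph{Helson inequality, Hankel operators, and weak factorization on Paley--Wiener spaces of convex domains}, arXiv:2609.10730.
\bibitem{BP} K. Bampouras and K.-M. Perfekt, \emph{Boundary-weighted Fourier inequalities for convex domains}, arXiv:2608.19806.
\bibitem{BCT} J. Bennett, A. Carbery and T. Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. 196 (2006).
\bibitem{Bo} J. Bourgain, \emph{Moment inequalities for trigonometric polynomials with spectrum in curved hypersurfaces}, Israel J. Math. 193 (2013).
\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015).
\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011).
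\bibitem{Co} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. 99 (1977).
\bibitem{ELR} G. Ewald, D. G. Larman and C. A. Rogers, \emph{The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space}, Mathematika 17 (1970).
\bibitem{Gu} L. Guth, \emph{A short proof of the multilinear Kakeya inequality}, Math. Proc. Cambridge Philos. Soc. 158 (2015).
\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020).
\bibitem{HL} H. Helson and D. Lowdenslager, \emph{Prediction theory and Fourier series in several variables}, Acta Math. 99 (1958).
\bibitem{Ku} N. Kulkarni, \emph{A Kakeya estimate for sticky sets using a planebrush}, arXiv:2611.41538.
\bibitem{O3} OpenAI, \emph{The Kakeya maximal conjecture in three dimensions}, preprint, 2026, \url{github.com/openai/math}.
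\bibitem{Ols} OpenAI, manuscript proving Sogge's local smoothing conjecture for the wave equation in every dimension, 2026, as cited in \cite{Ku}.
\bibitem{Tao} T. Tao, \emph{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. 96 (1999).
\bibitem{Te} F. Temur, \emph{The square function estimates for cones in arbitrary dimensions and elliptic quadrics}, arXiv:2611.07085.
\bibitem{WZ} H. Wang and J. Zahl, \emph{Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions}, arXiv:2502.17655.
\end{thebibliography}
\end{document}
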